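# PROOF OF CHAOS IN HOMOGENEOUS MODELS FOR EARTHQUAKES

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

*We prove that the Burridge–Knopoff models with identical blocks and velocity weakening friction can be chaotic under slow driving. For the two-block train we construct horseshoes with arbitrarily many symbols per earthquake, Feigenbaum cascades and, for a set of parameters of positive measure, chaotic attractors. For the model in which every block is driven, we treat connected arrays of any number $N\ge2$ of blocks. We find an invariant set with $N-1$ positive Liapunov exponents. On a ring its entropy is of order $N\nu\ln(1/\nu)$ for most small driving speeds $\nu$. No numerical computation is used.*

PACS numbers: 05.45.-a, 46.55.+d, 91.30.Px.

&nbsp;

A fault stores elastic energy over long quiet periods and releases it in brief slips. The loading is steady, yet the slips recur irregularly. It is natural to ask whether this irregularity requires disorder in the fault, or whether friction and inertia suffice.

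The question can be posed exactly in the two spring-block systems of Burridge and Knopoff [1]. In the train model the driver is attached to the first block only. In the other, called here the BK model, it is attached to every block. Carlson and Langer [2] introduced the friction law that we use, and showed that the spatially uniform cycle of the BK model amplifies irregularities. Huang and Turcotte [3] found chaos for two blocks with unequal friction. De Sousa Vieira [4] then observed period doubling, intermittency and a positive Liapunov exponent in simulations of the homogeneous two-block train. She also asked whether chaos increases with the number of blocks.

Later work found chaos in the symmetric two-block BK model, in an electronic analogue [5] and numerically [6], and computed Liapunov exponents of long trains [7]. Vasconcelos [8] analyzed the threshold between small and large slips of a single block. Closest to our approach is the numerical study of Sakaguchi and Morita [9]. They observed in a BK model that large slips roughen the configuration while repeated small slips flatten it, and they described two blocks by a one-dimensional map. To our knowledge, the published evidence for chaos in these homogeneous models is numerical or experimental.

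Here we turn that mechanism into proofs. *For the equations of Ref. [4], unmodified, we prove the existence of horseshoes, period doubling cascades and chaotic attractors* (Theorem 1). *For the homogeneous BK model we prove chaos for any number of blocks, with a lower bound on the entropy that grows linearly with that number* (Theorem 2). In both cases a large event magnifies a small difference between the blocks. Creep then reduces the difference modulo the size of one small slip.

In dimensionless form both models read

$$\ddot U=-KU+\nu t\,b-\Phi(\alpha\dot U),\qquad \Phi(w)=\frac{\operatorname{sign}w}{1+|w|}. \tag{1}$$

Here $\Phi$ acts on each component, static friction takes any value in $[-1,1]$, and $\alpha$ is the parameter $\nu_c^{-1}$ of Ref. [4]. With $\mathbf 1=(1,\dots,1)$, the two cases are

$$\text{train: } K=\begin{pmatrix}2&-1\\-1&1\end{pmatrix},\ b=e_1;\qquad \text{BK: } K=I+\ell L,\ b=\mathbf 1, \tag{2}$$

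where $\ell>0$ and $L$ is the Laplacian of the graph of springs. Since $\Phi$ is a monotone function plus a Lipschitz one, solutions are unique forward in time.

We use the variables $p=(-KU+\nu tb-\mathbf 1)/\nu$ and $v=\dot U/\nu$. Then

$$\dot p=b-Kv,\qquad \dot v_j=p_j+g(v_j),\qquad g(v)=\frac{\alpha v}{1+\alpha\nu v}. \tag{3}$$

The second equation applies when block $j$ slides forward. A block at rest stays at rest while $-2/\nu\le p_j\le0$. None of our orbits slides backward. We write $c$ and $C$ for positive constants that may change from line to line.

The exponents of steady sliding, $v=\mathbf 1$, solve $\mu^2-g'(1)\mu+\omega^2=0$, where $\omega^2$ is an eigenvalue of $K$. All have positive real part, so this solution repels in every direction. (It is called a saddle in Ref. [4], where the moduli of the exponents are compared with 1.)

Consider next a driven block that starts from $p_j=v_j=0$ while its neighbors are at rest. Let $k=K_{jj}$, assume $\alpha<2\sqrt k$, and call the displacement $Y(t)$, so that $\dot Y=v_j$ and $p_j=t-kY$. For $\nu=0$, with $w^2=k-\alpha^2/4$,

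$$\ddot Y=e^{\alpha t/2}\,\frac{\sin wt}{w},\qquad \dot Y(2\pi/w)=\frac{1-e^{\alpha\pi/w}}{k}<0. \tag{4}$$

The block therefore stops at a time $t_s\in(\pi/w,2\pi/w)$, with $p_j(t_s)<0$, after a slip $d=Y(t_s)$. It rests until the time $kd>t_s$ and then repeats the same motion. We call this *creep*. The stop is transversal, so $t_s$ and $d$ are analytic in $\alpha$ and $\nu$ near $\nu=0$.

We begin with the train. As Poincaré section we take the states with both blocks at rest and $p=(0,-\theta)$, where $0<\theta<d$. Block 1 starts at $t=0$ and triggers block 2 at the time $\sigma$ given by $Y(\sigma)=\theta$. Suppose that both blocks come to rest, with $p_1<0$ and $p_2=-F(\theta)<0$. Block 1 then creeps, and each slip raises $p_2$ by $d$. The return map is thus

$$f(\theta)=F(\theta)\ \bmod d. \tag{5}$$

Put $\varphi=(1+\sqrt5)/2$, $\alpha_c=2/\varphi=\sqrt5-1$, $\Omega=5^{1/4}$ and $\kappa=2\pi/(\varphi\Omega)$.

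**Theorem 1.** *There are disjoint intervals $A_n$, $n\ge n_0$, which accumulate at $\alpha_c$ from below and whose union has positive lower density there, such that the following holds whenever $0<\nu\le n^{-3}e^{-\kappa n}$.*

*(a) For every $\alpha\in A_n$, the map $f$ has an invariant Cantor set on which it is conjugate to the full one-sided shift on at least $ce^{\kappa n}$ symbols. On this set $f'\ge ce^{\kappa n}$.*

*(b) The interval $A_n$ contains at least $ce^{\kappa n}$ disjoint windows. Each contains a period doubling cascade with Feigenbaum's scaling. Each also contains a set of $\alpha$ of positive measure for which $f$ has an absolutely continuous invariant probability measure with positive Liapunov exponent. That measure describes the asymptotic motion for a set of initial conditions of positive volume in the four-dimensional phase space.*

*The constant $c>0$ is independent of $n$, $\alpha$ and $\nu$.*

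Taking $n$ as large as $\nu$ permits gives an entropy of at least $(1-o(1))\ln(1/\nu)$ per large event.

*Proof.* We first solve Eq. (3) for $\nu=0$. The frequencies of $K$ are $\omega_1=\varphi^{-1}$ and $\omega_2=\varphi$, with projectors

$$P_1=\frac1{\sqrt5}\begin{pmatrix}\varphi^{-1}&1\\1&\varphi\end{pmatrix},\qquad P_2=\frac1{\sqrt5}\begin{pmatrix}\varphi&-1\\-1&\varphi^{-1}\end{pmatrix}.$$

For $\alpha<\alpha_c$ let $\Omega_i=(\omega_i^2-\alpha^2/4)^{1/2}$ and $\chi_i=\arctan(2\Omega_i/\alpha)$. Define

$$G(t)=e^{\alpha t/2}\sum_i\frac{\sin\Omega_it}{\Omega_i}P_i,\qquad E(t)=\dot G-\alpha G=-e^{\alpha t/2}\sum_i\frac{\omega_i}{\Omega_i}\sin(\Omega_it-\chi_i)P_i,$$

so that $\dot E=-KG$. Until a block stops we have $\ddot v-\alpha\dot v+Kv=e_1-\dot Y\,1_{t<\sigma}\,e_2$, with zero initial data. Hence, for $t\ge\sigma$,

$$v(t)=\mathbf 1-K^{-1}E(t)e_1-\int_0^\sigma G(t-r)e_2\,\dot Y(r)\,dr. \tag{6}$$

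The idea is to tune $\alpha$ so that the two modes stop almost together. Define $T$ by $\Omega_1T=\pi+\chi_1$. Then $\alpha=\alpha_c-\varphi\pi^2T^{-2}+O(T^{-3})$ is an analytic function of $1/T$. Write

$$T=\frac{(2n+1)\pi+\arctan(\varphi\Omega)}{\Omega}+\epsilon,\qquad M=e^{\alpha T/2}\asymp e^{\kappa n}. \tag{7}$$

This gives $\Omega_2T-\chi_2=(2n+1)\pi+\Omega\epsilon+O(1/n)$. We take $\epsilon\in[\epsilon_0,2\epsilon_0]$, which defines $A_n$, and $\sigma\in[\epsilon_0,4\epsilon_0]$. The density statement follows from the expansion of $\alpha$. Below we first choose a large constant $R$, then $\epsilon_0$ small, and finally $n$ large.

Let $\psi(x)=\sin(\Omega x)/\Omega$. As $n\to\infty$,

$$\frac{E(T+x)}{M}\to\hat E(x)=e^{x/\varphi}\left[\varphi^{-1}xP_1+\varphi\,\psi(x+\epsilon)P_2\right],$$

and $G(T+x)/M\to\hat G(x)=-K^{-1}\hat E'(x)$. If both blocks are allowed to go on sliding, it follows that

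$$\frac{v(T+x)}{M}\to V(x)=-K^{-1}\hat E(x)e_1-\int_0^\sigma\hat G(x-r)e_2\,\dot Y(r)\,dr, \tag{8}$$

and $p(T+x)/M\to V'-\alpha_cV$.

These limits also hold for the allowed values $\nu>0$. The linear propagator is bounded by $C(1+t)e^{\alpha t/2}$, and $g(v)-\alpha v=O(\nu v^2)$. By variation of constants, the nonlinear correction up to time $T+O(1)$ is at most

$$C\nu(1+t)^2e^{\alpha t}\le C\nu T^2M\,e^{\alpha t/2}\le Cn^{-1}e^{\alpha t/2}. \tag{9}$$

The same estimates hold for $(x,\sigma,\epsilon)$ in a fixed complex neighborhood of their real ranges. By Cauchy's formula, all derivatives converge as well.

We must check that no block stops prematurely. There are four time ranges.

(i) Let $\sigma<t\le2$. For $\nu=0$, each velocity obeys $\ddot v_j-\alpha\dot v_j+K_{jj}v_j=1+v_2$ or $v_1$, starting from zero data. The Green functions are positive on $(0,2]$, because $2\sqrt2<\pi$. So both velocities are positive. This persists for small $\nu$, since $\ddot v_2(\sigma)=v_1(\sigma)>0$.

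(ii) Let $2\le t\le R$. In the limit $\theta=\nu=0$, $\alpha=\alpha_c$, we have

$$\dot v=G(t)e_1=5^{-1/2}e^{t/\varphi}\left(t/\varphi+\varphi\psi(t),\ t-\psi(t)\right).$$

Both entries are positive for $t>0$, since $-t/\pi\le\psi(t)<t$ and $\varphi^2<\pi$. Continuity gives $v>0$.

(iii) Let $R\le t\le T-R$. Equations (6) and (9) give

$$e^{-\alpha t/2}v=\frac{\sin\Omega_1t}{\Omega_1}\left[\varphi P_1e_1+O(\theta)\right]+O(1).$$

This is positive for large $R$, because $P_1e_1>0$ and $T=\pi/\Omega_1+O(1)$.

(iv) Let $t=T+x$ with $x\ge-R$. Since $\theta=O(\sigma^3)$, Eq. (8) gives

$$V(x)=-\frac{e^{x/\varphi}}{\sqrt5}\left(x+\psi(x+\epsilon),\ \varphi x-\varphi^{-1}\psi(x+\epsilon)\right)+O(\sigma^3). \tag{10}$$

For $\sigma=\epsilon=0$ both entries are positive when $x<0$. They vanish at $x=0$, where $V'(0)=-(2,1)/\sqrt5$. In our range the first zeros are therefore simple, and they lie at

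$$x_1=-\epsilon/2+O(\epsilon_0^2),\qquad x_2=\epsilon/\varphi+O(\epsilon_0^2). \tag{11}$$

Thus block 1 stops first, and block 2 stops a time $O(\epsilon_0)$ later. During this interval $p/M$ is close to $-(2,1)/\sqrt5$, and $M\ll1/\nu$. Hence neither block restarts in either direction. The stops are transversal, so $F/M$ is analytic. It converges, uniformly in a complex neighborhood, to a function $H(\theta,\epsilon)$.

To compute $H$ we integrate $\dot p_2=v_1-v_2$. Freezing block 1 at $x_1$ changes the displacement of block 2 only at fourth order in $x_2-x_1$. Therefore

$$H=-(V_2'-\alpha_cV_2)(0)-\int_0^{x_1}V_1\,dx+\int_0^{x_2}V_2\,dx+O\!\left((x_2-x_1)^4\right). \tag{12}$$

The remainder is $(x_2-x_1)^4$ times an analytic function of the state at $x_1$. From Eq. (8),

$$\partial_\theta V=-\hat G(x-\sigma)e_2,\qquad \partial_\theta(V'-\alpha_cV)=-\hat E(x-\sigma)e_2.$$

To leading order, $\hat E_{22}(-\sigma)=(\epsilon-2\sigma)/\sqrt5$, $\hat G_{12}(0)=-1/\sqrt5$ and $\hat G_{22}(0)=-3/\sqrt5$. Inserting Eq. (11) we find

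$$\partial_\theta H=\frac{\epsilon-2\sigma+\epsilon/2+3\epsilon/\varphi}{\sqrt5}+O(\epsilon_0^2)=\frac32\,\epsilon-\frac{2\sigma}{\sqrt5}+O(\epsilon_0^2). \tag{13}$$

The last remainder is analytic in $(\sigma,\epsilon)$ near the origin and vanishes there to second order, so its derivatives are $O(\epsilon_0)$. Equations (10) and (12) also give

$$H=\frac1{\sqrt5}+O(\epsilon_0),\qquad \partial_\epsilon H=\frac{\varphi^{-2}}{\sqrt5}+O(\epsilon_0). \tag{14}$$

For part (a), let $\Theta$ be the interval of $\theta$ that corresponds to $\epsilon_0\le\sigma\le3\epsilon_0/2$. By Eq. (13), $F'\ge cM$ on $\Theta$. Hence $F(\Theta)$ contains at least $cM$ of the disjoint intervals $\Theta+md$, with $m$ an integer. The corresponding inverse branches of $f$ are contractions of $\Theta$ into itself with disjoint images. Their limit set is the required Cantor set.

For part (b), Eq. (13) shows that $F$ has a nondegenerate maximum $\theta_c(\epsilon)$, located at $\sigma=3\sqrt5\,\epsilon/4+O(\epsilon_0^2)$. This lies inside our range of $\sigma$. Put $\Delta=F(\theta_c)-\theta_c$. We have $\partial_\epsilon\ln M\to1/\varphi$ and $\partial_\epsilon d=O(n^{-3})$. By Eq. (14), the total derivative along $\theta_c$ is

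$$\left(\frac{\Delta}{d}\right)'=\frac Md\left[\frac H\varphi+\partial_\epsilon H+o(1)\right]\asymp M. \tag{15}$$

So $\Delta/d$ passes through at least $cM$ integers $m$. Near each passage we rescale, as is done near homoclinic tangencies [10]:

$$\gamma=-\tfrac12F''(\theta_c)\asymp M,\qquad z=\gamma(\theta-\theta_c),\qquad a=\gamma(\Delta-md).$$

The parameter $a$ varies with $\epsilon$ at a rate of order $M^2$, so the windows $|a|\le3$ are disjoint. By Taylor's formula the return map becomes

$$z\mapsto a-z^2+O(1/M), \tag{16}$$

uniformly for complex $z$ and $a$ in any bounded set.

We now quote two facts that hold for every real analytic family sufficiently close to $a-z^2$ on a large complex domain. First, the family has a period doubling cascade whose parameter values converge at Feigenbaum's rate [11]. Second, for a set of $a$ of positive measure, it has an invariant interval in which almost every point is typical for an absolutely continuous invariant probability measure with positive Liapunov exponent [12,13]. Both apply to Eq. (16) for large $n$.

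Finally, consider an open set of states near one of these orbits, just before block 1 stops. The final value of $p_2$ is a smooth function of the state, and its derivative with respect to $p_2$ is close to 1. The preimage of the typical points therefore has positive volume. ∎

We turn to the BK model on a connected graph with $N\ge2$ blocks. For $\alpha>2$ put

$$\lambda=\frac\alpha2+\sqrt{\frac{\alpha^2}4-1},\qquad \beta=\frac{\alpha}{2\lambda}\in\left(\tfrac12,1\right).$$

**Theorem 2.** *Let $\alpha>2$, and let $\ell$ lie outside a countable set that depends only on $\alpha$. Let $\mathcal S$ be a nonempty set of blocks, no two of them neighbors, with $\alpha<2\sqrt{K_{jj}}$ for every $j\in\mathcal S$. There is a set of speeds, of Lebesgue density one at $\nu=0$, for which the model has a compact invariant set with the following properties as $\nu\to0$.*

*(a) The return map from one system-wide event to the next is conjugate to the full one-sided shift on $\nu^{-\beta|\mathcal S|+o(1)}$ symbols.*

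*(b) This map expands all $N-1$ directions of its section by at least $\nu^{-\beta+o(1)}$.*

*(c) The return times are $(D+o(1))/\nu$, where $D\in(0,2)$ depends only on $\alpha$.*

*In particular, this set has $N-1$ positive Liapunov exponents, and the topological entropy per unit time of the model satisfies*

$$h\ge(1+o(1))\,\frac{\beta|\mathcal S|}{D}\,\nu\ln\frac1\nu. \tag{17}$$

On a ring the hypothesis is $2<\alpha<2\sqrt{1+2\ell}$, whatever the size, and we can take $|\mathcal S|=\lfloor N/2\rfloor$. The symmetric two-block model and two-dimensional lattices are also covered.

*Proof.* Constants may now depend on $\alpha$, $\ell$ and the graph, but not on $\nu$.

We first describe the uniform cycle $\bar X=(\bar p,\bar v)$, in which all blocks start from $p=v=0$ at $t=0$. In the linear approximation $\bar v$ is positive and asymptotic to $c_0e^{\lambda t}$, with $c_0>0$. Let $t_\nu=\lambda^{-1}\ln(1/\nu)$. By variation of constants, the nonlinear correction is $O(\nu e^{2\lambda t})$ for $t\le t_\nu-C$. Hence $\nu\bar X(t_\nu+r)$ converges to $(-y,u)$, where

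$$\dot y=u,\qquad \dot u=-y+\frac{\alpha u}{1+\alpha u},\qquad u=c_0e^{\lambda r}+O(e^{2\lambda r})\quad(r\to-\infty). \tag{18}$$

The integral equation taken from $r=-\infty$ determines this solution uniquely.

While $u>0$ we have $(u^2+y^2)/2=\int\alpha u(1+\alpha u)^{-1}dy<y$, so $0<y<2$. If $u$ stayed positive forever, $y$ would increase to a positive limit and $u$ would tend to zero. Then $\dot u$ would tend to a negative constant, which is impossible. So $u$ has a first zero, at which $y=D\in(0,2)$ and $\dot u=-D$. We move the origin of $r$ to this zero.

It follows that the uniform event ends at a time $T$ for which $T-t_\nu$ converges, and that $\nu\bar p(T)\to-D$. The period of the cycle is $\Pi=T-\bar p(T)=(D+o(1))/\nu$. The coefficient $q(t)=g'(\bar v)$ satisfies

$$|q(t)-\alpha|\le Ce^{\lambda(t-T)}\quad(0\le t\le T), \tag{19}$$

and $q(T+r)$ converges to $q_*(r)=\alpha/(1+\alpha u)^2$.

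Next we find the multipliers of this cycle. For an eigenvalue $\omega^2>1$ of $K$, the multiplier is $f_\omega(T)$, where

$$\ddot f_\omega-q\dot f_\omega+\omega^2f_\omega=0,\qquad f_\omega(0)=1,\quad \dot f_\omega(0)=0. \tag{20}$$

Assume $\omega\ne\alpha/2$. Let $\mu$ be a root of $\mu^2-\alpha\mu+\omega^2=0$ with the largest real part, $\rho\ge\alpha/2$. Treat $(q-\alpha)\dot f_\omega$ as a source term. By Eq. (19), Gronwall's inequality gives $|f_\omega|+|\dot f_\omega|\le Ce^{\rho t}$. Dominated convergence in the integral equation then gives

$$f_\omega(T)=e^{\rho T}\left[\operatorname{Re}\left(c_\omega\,j_\omega(0)\,e^{iT\operatorname{Im}\mu}\right)+o(1)\right]. \tag{21}$$

Here $c_\omega\ne0$ is the leading coefficient of the solution for $q\equiv\alpha$. The function $j_\omega$ solves the differential equation in (20) with $q_*$ in place of $q$, and $j_\omega\sim e^{\mu r}$ as $r\to-\infty$.

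If $\omega>\alpha/2$, the real and imaginary parts of $j_\omega$ are independent solutions, so $j_\omega(0)\ne0$. For $1\le\omega<\alpha/2$, the number $j_\omega(0)$ is analytic in $\omega$, and $j_1$ is a positive multiple of $u$. Integrating the Wronskian of $j_\omega$ and $u$ gives

$$D\,j_\omega(0)=-(\omega^2-1)\int_{-\infty}^0\exp\left(\int_r^0q_*\right)j_\omega\,u\,dr.$$

The integral converges because $\rho+\lambda>\alpha$, and it is positive for $\omega$ near 1. So the zeros of $j_\omega(0)$ are isolated. The Laplacian eigenvalues of all finite graphs form a countable set. After excluding countably many $\ell$, we therefore have $\omega\ne\alpha/2$ and $j_\omega(0)\ne0$ for every nonuniform mode of every graph.

Choose $\eta=\eta(\nu)\to0$ with $\eta\ge1/T$, and keep the speeds for which

$$|f_\omega(T)|\ge\eta\,e^{\rho T}\quad\text{for all modes with }\omega>1. \tag{22}$$

By Eq. (21), the discarded values of $\ln\nu$ lie in finitely many periodic families of intervals whose lengths tend to zero. The retained speeds thus have density one at $\nu=0$.

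We say that the system is in the *state* $s\in\mathbb R^N$ when all blocks are at rest and $p=t\mathbf 1-s$. Adding a constant to every $s_j$ only shifts time, so the section is $\mathbf 1^\perp$. Let $Q$ be the orthogonal projection onto it. The central step is to show that the outcome of a large event can be prescribed.

*Claim. For every $\zeta\in\mathbf 1^\perp$ with $|\zeta|\le c\eta^2e^{\alpha T/2}$ there is a state $s(\zeta)$ from which one system-wide event leads to a state $s'=\Pi\mathbf 1+O(e^{\alpha T/2})$ with $Qs'=\zeta$. Moreover $s(0)=0$ and*

$$|s(\zeta)-s(\tilde\zeta)|\le C\eta^{-1}e^{-\alpha T/2}\,|\zeta-\tilde\zeta|. \tag{23}$$

We prove this by solving a boundary value problem, in the manner of Shilnikov [14]. Fix $t_1>0$ such that $\dot{\bar p}\ge1/2$ on $[0,t_1]$. Write $x^+=\max(x,0)$. On $[-1,T+1]$ consider the Lipschitz system

$$\begin{aligned}\dot p&=\mathbf 1-Kv,& \dot v&=p^++g(v)&&(t\le t_1),\\ \dot p&=\mathbf 1-Kv^+,& \dot v&=p+g(v^+)&&(t>t_1).\end{aligned} \tag{24}$$

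The uniform event extends to a solution $\bar X$ of this system, with $\bar X=(t,0)$ for $t\le0$. It satisfies $|\bar p|\ge|t|/2$ for $t\le t_1$, and $|\bar v|\ge ce^{\lambda t}\min(1,|t-T|)$ for $t\ge t_1$.

Write $X=\bar X+Z$, and use the norm $\|Z\|=\sup e^{-\alpha t/2}|Z(t)|$. Let $\|Z\|\le\delta$ with $\delta$ small. The signs that matter in Eq. (24) can differ from those of $\bar X$ only when $|t|\le C\delta$ or $|t-T|\le C\delta e^{(\alpha/2-\lambda)T}$. On these two intervals the Jacobian is bounded. Elsewhere it differs from its value $J(t)$ along $\bar X$ by at most $C\nu\delta e^{\alpha t/2}$. Hence $\dot Z=JZ+\mathcal N(t,Z)$, where $\mathcal N(t,0)=0$ and, on the ball of radius $\delta$,

$$\int_{-1}^{T+1}e^{-\alpha t/2}\,|\mathcal N(t,Z)-\mathcal N(t,\tilde Z)|\,dt\le C\delta\,\|Z-\tilde Z\|. \tag{25}$$

We impose the boundary conditions

$$Z_v(-1)=0,\qquad QZ_p(T+1)=-\zeta,\qquad \mathbf 1\cdot Z_v(T+1)=0. \tag{26}$$

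The linear problem splits into two-dimensional systems, one for each mode of $K$. For a given mode, let $Z^L$ be the solution with $Z^L(-1)=(1,0)$. Let $Z^R$ be a solution that has unit length at $T+1$ and satisfies the homogeneous condition there. Equation (19) and Gronwall's inequality give

$$|Z^L(t)|\le Ce^{\rho t},\qquad |Z^R(t)|\le Ce^{-(\alpha-\rho)(T-t)}.$$

For a nonuniform mode, the $p$ component of $Z^L$ equals $f_\omega$ on $[0,T]$ and is constant outside that interval. The Wronskian of $Z^L$ and $Z^R$ at $T+1$ therefore has modulus $|f_\omega(T)|$. For the uniform mode we have $\rho=\lambda$ and $Z^L=d\bar X/dt$, so the modulus is $|\bar p(T+1)|\ge ce^{\lambda T}$. By Eq. (22) and Liouville's formula, the Wronskian at time $t'$ has modulus at least $c\eta\,e^{\rho T}e^{-\alpha(T-t')}$ in every case.

The Green matrix is consequently bounded by $C\eta^{-1}e^{\rho(t-t')}$ for $t<t'$, and by $C\eta^{-1}e^{(\alpha-\rho)(t-t')}$ for $t>t'$. Since $\rho\ge\alpha/2$, both are at most $C\eta^{-1}e^{\alpha(t-t')/2}$. Similarly, the solution of $\dot Z=JZ$ with the data (26) has norm at most $C\eta^{-1}e^{-\alpha T/2}|\zeta|$.

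Take $\delta$ to be a small multiple of $\eta$. By Eq. (25), the integral equation for $Z$ is then a contraction of the ball $\|Z\|\le\delta$, for all $\zeta$ in the stated range. Its fixed point gives $s=-Z_p(-1)$ and $s'=\Pi\mathbf 1-Z_p(T+1)$, and Eq. (23) follows.

This solution is a true stick-slip motion. For $t\le t_1$ each $p_j$ increases, so $v_j$ is zero until $p_j$ becomes positive, and is positive afterwards. Later $v_j$ changes sign exactly once, near $T$, because $\nu p_j=-D+o(1)$ there. From then on $-2/\nu<p_j<0$. Thus $(p,v^+)$ solves the model, which proves the Claim. Along such a solution the field (24) fails to be smooth only at finitely many instants. Dominated convergence in the variational equation then shows that $s'$ is a $C^1$ function of $s$.

It remains to bring the orbit back by creep. Let $d_j$ and $t_{s,j}$ be the slip and the duration found after Eq. (4). Fix $r_0>0$ such that $3r_0<d_j$ and $2r_0<K_{jj}d_j-t_{s,j}$ for all $j\in\mathcal S$. Given integers $m_j\ge0$, let $\xi(m)$ have entries $m_jd_j$ on $\mathcal S$ and zero elsewhere.

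If $|x|\le r_0$, the state $x-K\xi(m)$ evolves into the state $x$. Indeed, the blocks of $\mathcal S$ are not neighbors, so they creep independently. Block $j$ starts at time $x_j-m_jK_{jj}d_j$ and completes $m_j$ slips before time $-r_0$. At time $-r_0$ the total displacement is $\xi(m)$, so $p=t\mathbf 1-x\le0$. For a block outside $\mathcal S$, $p_i$ increases throughout this process. It was therefore negative at earlier times, and the block has indeed remained at rest.

On the ball $B=\{x\in\mathbf 1^\perp:|x|\le r_0\}$ define

$$h_m(x)=Q\,s\big(x-QK\xi(m)\big),\qquad 0\le m_j\le c\eta^2e^{\alpha T/2}. \tag{27}$$

The orbit that starts from $h_m(x)$ undergoes one large event, creeps, and arrives at $x$, up to a shift of time. So $h_m$ is an inverse branch of the return map. By Eq. (23) it maps $B$ into $B$, with Lipschitz constant $C\eta^{-1}e^{-\alpha T/2}$.

For $m\ne\tilde m$, the vector $\xi(m)-\xi(\tilde m)$ has a zero entry and an entry of modulus at least $\min d_j$. Since $K\ge I$ commutes with $Q$,

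$$|QK(\xi(m)-\xi(\tilde m))|\ge\min_j d_j/\sqrt2>2r_0.$$

Points of $h_m(B)$ and of $h_{\tilde m}(B)$ therefore have different outcomes $Qs'$, so these sets are disjoint.

The limit set of these contractions is a Cantor set that carries the full shift. Because $e^{\alpha T/2}\asymp\nu^{-\beta}$ and $\eta=\nu^{o(1)}$, the number of symbols is as stated in (a). The return map is $C^1$ there and its inverse branches obey Eq. (23), which gives (b). The return times are $\Pi+O(\nu^{-\beta})$, which gives (c). Dividing the logarithm of the number of symbols by the return time gives Eq. (17). ∎

The branch $m=0$ has the uniform cycle as its fixed point, and the other branches supply orbits that leave this cycle and land on it again. The cycle is thus a snap-back repeller in the sense of Marotto [15].

In conclusion, identical blocks with a smooth weakening law produce chaos with no disorder of any kind. The two-block train has horseshoes, Feigenbaum cascades and chaotic attractors. In the BK model each independently creeping block contributes about $\beta\ln(1/\nu)$ to the entropy per earthquake.

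The results are asymptotic. Theorem 1 concerns $\alpha$ near $\sqrt5-1$ and small $\nu$, and does not certify the values $\nu=0.1$, $\alpha<1$ simulated in Ref. [4]. In Theorem 2 the speed must be small in a way that may depend on $N$, and the invariant set constructed is not an attractor. Whether the entropy of the train also grows with its length remains open, because its interior blocks are not loaded independently.
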